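\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prob}{Problem}[section]
\newtheorem{ope}{Operation}[section]
\newtheorem{alg}{Algorithm}[section]
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}

\begin{document}
\title{The Computational Complexity of Embeddability in the 3-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The 3-sphere embeddability problem asks whether a given triangulated 3-manifold embeds in $\mathbb S^3$. We give a triply exponential time algorithm for it. This is the first elementary upper bound for the problem, and for embeddability of 2-complexes in $\mathbb R^3$.
\end{abstract}

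\section{Introduction}
A compact 3-manifold is called {\it embeddable} if it is homeomorphic to a submanifold of $\mathbb S^3$. Deciding this property from a triangulation is called {\it 3-sphere embeddability}. A problem is {\it elementary} if it can be solved in time bounded by a tower of exponentials of fixed height. We work in the PL category.

This problem is the three-dimensional counterpart of planarity testing, since embeddability of a finite 2-complex in $\mathbb R^3$ reduces to it (\cite{MSTW}). For closed manifolds it is 3-sphere recognition, which was solved by Rubinstein and Thompson (\cite{R,T}) and lies in NP (\cite{I,S}). Jaco and Sedgwick settled the case of one torus boundary (\cite{JS}). Matou\v sek, Sedgwick, Tancer and Wagner proved that the general problem is decidable (\cite{MSTW}), and de Mesmay, Rieck, Sedgwick and Tancer proved that it is NP-hard (\cite{MRST}).

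The upper bound has stayed far from this lower bound. The algorithm of \cite{MSTW} attaches a 2-handle along a curve of bounded length and starts again. The bound on the length is at least exponential, and the triangulation grows by that length. So the available estimate is a tower whose height grows with the genus of the boundary. To our knowledge no elementary bound has been obtained since. We prove one.

\begin{thm}\label{main}
3-sphere embeddability can be solved in time $2^{2^{2^{\mathcal O(n)}}}$, where $n$ is the number of tetrahedra.
\end{thm}

\begin{cor}\label{complex}
Whether a finite 2-complex embeds in $\mathbb R^3$ can be decided in triply exponential time.
\end{cor}

The key idea comes from the work of Ichihara, Nishimura and Tani on classical knot recognition (\cite{INT}). They also attach 2-handles repeatedly along exponentially long curves. Their curves bound a normal annulus, and by crushing the annulus they prevent the triangulation from blowing up. We show that 2-handles along the boundary of a normal {\it planar} surface are also cheap. If the surface closes up to a sphere, a disk or an annulus, then the new manifold has only $\mathcal O(n)$ tetrahedra, however large the surface is. To discard the parallel cells we use the parallelity bundle, as in \cite{La,Ba}.

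Most of the work goes into showing that an embeddable manifold contains such a surface of doubly exponential size. Three ingredients of that argument are not ours. They are the average length estimate for planar surfaces (\cite{JRS,MSTW}), re-embedding by twisting along annuli (\cite{MSTW}), and the study of branched surfaces carrying surfaces of Euler characteristic zero (\cite{FO,Li2}).

Section 2 reduces the problem to efficient triangulations and defines witnesses. Section 3 explains how to attach the 2-handles. Sections 4 and 5 study a planar surface of least area, and Section 6 proves that small witnesses exist. Section 7 gives the algorithm and its running time, and Section 8 lists what remains open.

\section{Embeddability and meridians}
\subsection{Efficient triangulations}
\begin{prob}[3-sphere embeddability]\mbox{}
\begin{description}
\item[Input] A triangulation of a compact connected 3-manifold $X$.
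\item[Output] ``yes'' if $X$ is embeddable, and ``no'' otherwise.
\end{description}
\end{prob}

By Alexander duality, an embeddable $X$ satisfies the following condition, which can be checked by computing homology.
\begin{itemize}
\item[(H)] $X$ is orientable, $H_1(X)$ is torsion-free, and every closed connected surface in $X$ separates.
\end{itemize}
Let $\mu(X)$ be the sum of $2g-1$ over the boundary components of genus $g>0$. Then $\mu(X)=\mathcal O(n)$. Attaching a 2-handle or cutting along a disk does not increase $\mu$, and it decreases $\mu$ if the curve is essential in $\partial X$.

A {\it normal} surface meets each tetrahedron in triangles and quadrilaterals. An {\it almost normal} surface has in addition one exceptional piece. This is an octagon, or two normal disks joined by a tube or by a half-tube at the boundary. The {\it area} $|F|$ is the number of pieces of $F$. A triangulation is {\it efficient} if every normal sphere and every normal disk is a vertex link. In that case $X$ is irreducible and $\partial$-irreducible.

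\begin{thm}[Jaco and Rubinstein \cite{JR}, Burton \cite{Bu}]\label{crush}
Let $X$ be orientable. Crushing along a normal sphere or disk which is not a vertex link reduces the number of tetrahedra. It changes $X$ by a sequence of the following operations:
\begin{itemize}
\item cutting along a disk, or cutting along a sphere and filling in balls,
\item filling a boundary sphere with a ball,
\item deleting a component $\mathbb B^3$, $\mathbb S^3$, $\mathbb RP^3$, $L(3,1)$ or $\mathbb S^2\times\mathbb S^1$.
\end{itemize}
\end{thm}

\begin{lem}\label{reduce}
Suppose that $X$ satisfies (H). In exponential time we can compute efficient triangulations of connected manifolds $X_1,\dots,X_r$ with at most $n$ tetrahedra in total. They satisfy $\mu(X_i)\le\mu(X)$, and $X$ is embeddable if and only if every $X_i$ is.
\end{lem}
\begin{proof}
Suppose that a normal sphere or disk is not a vertex link. The smallest face of the normal cone containing it contains no vertex link, and has an extreme ray with $\chi>0$. So such a sphere or disk exists with area $2^{\mathcal O(n)}$ (\cite{HLP}). Find one, crush it, and repeat.

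The operations of Theorem \ref{crush} preserve both (H) and embeddability. By (H), only balls and 3-spheres are deleted, and every cutting sphere separates. So $X$ is recovered by puncturing, taking connected sums and attaching 1-handles. By (H) again, a 1-handle with both feet on one component has both feet on one boundary component. All these steps can be done inside $\mathbb S^3$.
\end{proof}

From here to the end of Section 6, $X$ is connected and orientable, has nonempty boundary, is not a ball, and has an efficient triangulation with $n$ tetrahedra. We need two standard consequences of the barrier arguments in \cite[Sections 3 and 5]{JR}.

\begin{lem}\label{barrier}
(a) Let $T$ be a normal surface with no vertex-linking component. Every sphere or properly embedded disk disjoint from $T$ cuts off a ball disjoint from $T$.
(b) No almost normal sphere contains an octagon.
\end{lem}
\begin{proof}
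For (a), normalize the sphere or disk in the complement of $T$. Only vertex links can survive, and they cut off balls which miss $T$. For (b), normalize the sphere toward the side containing $\partial X$. Again only vertex links survive, so that side would be a ball.
\end{proof}

\subsection{Witnesses}
Given an embedding $X\subset\mathbb S^3$, a {\it meridian} is an essential curve in $\partial X$ which bounds a disk in the closure of $\mathbb S^3-X$. The next theorem is the starting point of \cite{MSTW}. It combines Fox's re-embedding theorem, Li's planar surfaces, and the normalization theorem of Bachman, Derby-Talbot and Sedgwick.

\begin{thm}[\cite{F,Li1,BDS}; see \cite{MSTW}]\label{planar}
If $X$ is embeddable, then for some embedding there is a connected planar surface $P\subset X$ which is normal or almost normal and has the following property. Its boundary is nonempty, consists of essential curves, and all but at most one of these curves are meridians.
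\end{thm}

The theorem gives no bound on $|P|$ or on the number of boundary curves.

\begin{defi}
A {\it candidate} is a pair $(S,J)$. Here $S$ is a connected two-sided normal or almost normal surface, and $J$ is a nonempty set of components of $\partial S$ which are essential in $\partial X$. We require that capping the curves of $J$ with disks turns $S$ into a sphere, a disk or an annulus $\hat S$. The candidate is a {\it witness} if, for some embedding of $X$, all curves of $J$ are meridians.
\end{defi}

We call a quantity {\it exponential} if it is at most $2^{p(n)}$, and {\it doubly exponential} if it is at most $2^{2^{p(n)}}$. Here $p$ is a universal polynomial, which can be computed from the proofs.

\begin{thm}\label{witness}
If $X$ is embeddable, then it has a witness of doubly exponential area.
\end{thm}

\section{Attaching 2-handles on a triangulation}
Let $(S,J)$ be a candidate. Attach a 2-handle to $X$ along each curve of $J$. Then fill with a ball each boundary sphere that arises between two adjacent normally parallel curves of $J$. Denote the result by $X[J]$. It contains $X$ and the properly embedded surface $\hat S$, and $\mu(X[J])<\mu(X)$. Disjoint meridians bound disjoint disks, so $X[J]$ is embeddable if $(S,J)$ is a witness.

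\begin{ope}\label{attach}\mbox{}
\begin{enumerate}
\item Cut the tetrahedra along $S$. The cells between parallel normal disks form an $I$-bundle $E$.
\item Fill in a copy of $D^2\times I$ along each annulus of $\partial X$ between adjacent normally parallel curves of $J$. This enlarges $E$ to an $I$-bundle $\hat E$.
\item Discard the cell structure of $\hat E$, and triangulate it again from a small triangulation of its base.
\item Attach the remaining halves of the 2-handles. The result is $X[J]$ cut along $\hat S$.
\item Glue the two copies of $\hat S$ together.
\end{enumerate}
\end{ope}

\begin{lem}\label{cheap}
Operation \ref{attach} gives a triangulation of $X[J]$ with at most $Cn$ tetrahedra, where $C$ is a universal constant. It runs in time polynomial in $n$ and $|S|$.
\end{lem}
\begin{proof}
There are $\mathcal O(n)$ cells outside $E$, each of bounded complexity. So $\hat E$ is attached to them along $\mathcal O(n)$ vertical squares. Each boundary circle of the base of $\hat E$ either meets one of these squares or runs along one of the at most two curves of $\partial S-J$. Hence there are $\mathcal O(n)$ such circles.

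The horizontal boundary of $\hat E$ lies in two copies of $\hat S$, so it is planar. Therefore the base has a triangulation with $\mathcal O(n)$ triangles, in which each attaching square and each maximal boundary arc between squares uses a bounded number of edges. Step 3 thus uses $\mathcal O(n)$ tetrahedra. In the new structure the attaching curves of Step 4 have total length $\mathcal O(n)$.

For a sphere, a disk or an annulus, the manifold obtained in Step 5 depends only on the orientation of the gluing and on the matching of boundary circles. So we may insert any triangulation of $\hat S\times I$ which has the given triangulations at its ends and respects these data. For a sphere or a disk, coning gives one with $\mathcal O(n)$ tetrahedra. For an annulus, first cut $\hat S\times I$ along a disk joining simplicial spanning arcs of the two ends, and then cone.
\end{proof}

\section{Normal surface theory for a least planar surface}
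In Sections 4 to 6 we assume that $X$ is embeddable. Let $\mathcal P$ be the set of surfaces which are as in Theorem \ref{planar} for some embedding and have no tube. It is nonempty, because we can compress a tube and keep a component with boundary. Fix $P\in\mathcal P$ of least area, and let $b$ be its number of boundary curves. Since $\partial X$ is incompressible, $b\ge2$.

\subsection{The branched surface}
Identify each maximal family of parallel normal disks of $P$ to one disk, and perturb the result to a generic branched surface $B$. Let $N(B)$ be its neighborhood fibered by intervals, and subdivide so that the sectors are disks. The number of cells of $B$ is polynomial in $n$, and $m$ denotes a polynomial upper bound for it. A curve is {\it short} if it crosses edges of $B$ at most $m$ times. We take $m$ large enough that the curves in the horizontal boundary used in Section 6 are short and number at most $m$.

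Surfaces carried by $B$ correspond to nonnegative integer solutions of the branch equations, and $\chi$ is linear in the weights. Over each sector, $P$ consists of parallel {\it sheets}. The first and last sheets over a sector are {\it extreme}, so there are at most $2m$ extreme sheets. A connected subsurface of $P$ which meets no extreme sheet can be pushed along the fibers to the next sheets on either side. We call the result a {\it copy} of it.

A sector is {\it free} if $P$ has weight at least three on it. A surface is {\it free} if it lies over free sectors. The exceptional piece is not free. At each vertex some triangle type is not free, since otherwise a vertex link would be a component of $P$. Efficiency therefore gives the following.
\begin{itemize}
\item[(F)] Every component of a free surface carried by $B$ has $\chi\le0$.
\end{itemize}

\begin{lem}\label{linear}
Let $M$ be an integer matrix with at most $s$ rows and columns and entries of absolute value at most $a$. Let $\mathbf x\ge0$ be an integer vector such that the entries of $M\mathbf x$ have absolute value at most $W\ge1$. Then
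\[\mathbf x=\mathbf x_0+\sum_{j=1}^s r_j\mathbf s_j,\]
where the $r_j\ge0$ are even integers, and the $\mathbf s_j$ are zero or primitive integer generators of extreme rays of $\{\mathbf y\ge0: M\mathbf y=0\}$. The entries of $\mathbf s_j$ are at most $(2as)^{\mathcal O(s)}$, and those of $\mathbf x_0\ge0$ are at most $(2as)^{\mathcal O(s)}W$.
\end{lem}
\begin{proof}
The polyhedron $\{\mathbf y\ge0:M\mathbf y=M\mathbf x\}$ is the sum of the convex hull of its vertices and this cone. Cramer's rule bounds the vertices and the rays. Use at most $s$ rays, and round their coefficients down to even integers.
\end{proof}

To keep a set of small weights inside $\mathbf x_0$, we treat them as constants before applying the lemma.

\subsection{Consequences of minimality}
\begin{lem}\label{minimal}
Let $P'$ be carried by $B$, with weights at most those of $P$ and equal to them on the sectors which are not free. Then $P'=P$ in each of the following cases.
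\begin{enumerate}
\item[(a)] $P'=h(P)$ for a homeomorphism $h$ of $X$.
\item[(b)] $\partial P'$ is a subcollection of $\partial P$, and $\chi(P')+\#\partial P'\ge2$.
\end{enumerate}
In particular, no nonempty closed free surface has weights at most those of $P$.
\end{lem}
\begin{proof}
In case (a), composing the embedding with $h^{-1}$ shows that $P'\in\mathcal P$.

In case (b), a closed component of $P'$ is not a vertex link, because some triangle type at each interior vertex is missing from $P$. It has $\chi\le0$ by efficiency, Lemma \ref{barrier}(b), and the absence of projective planes in $\mathbb S^3$. A component with boundary has $\chi+\#\partial\le2$. The value is $1$ only if it caps off to a projective plane, which requires a boundary curve that is not a meridian. This happens for at most one component. So some component is planar with nonempty boundary, and it belongs to $\mathcal P$.

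In both cases minimality of $|P|$ gives $P'=P$. For the last statement, subtract the closed surface from $P$ and use (F) and (b).
\end{proof}

\begin{lem}\label{iso}
Let $F$ be carried by $B$ with weights at most those of $P$. Suppose that $Z\subset F$ is disjoint from $\partial X$ and is bounded by one or two short curves. Then $Z$ meets at most an exponential number of sheets.
\end{lem}
\begin{proof}
Subdivide $B$ along the curves. The weights of $Z$ satisfy the branch equations up to bounded errors. Apply Lemma \ref{linear}, treating as constants the weights on sectors which are not free or which meet $\partial X$. The part $\sum r_j\mathbf s_j$ is a closed free surface with weights at most those of $P$, so it is empty.
\end{proof}

Let $\Lambda$ be an exponential number which dominates all polynomials used below. We also require it to dominate the bound of Lemma \ref{linear} for the branch equations used below, and $m$ times the bound of Lemma \ref{iso}.

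\section{Windows}
\begin{defi}
A {\it window} is an embedded rectangle or annulus $A\subset N(B)$ which is a union of fiber segments. It meets $P$ in successive copies $c_1,\dots,c_L$ of a properly embedded arc, or of a closed curve, respectively. We require that these curves miss the extreme sheets, and that $A$ extends to such a surface containing two further copies $c_0$ and $c_{L+1}$. The index $u$ is the {\it level} of $c_u$. The components of $P$ cut along $A$ are called {\it pieces}.
\end{defi}

A window has a left side and a right side. A piece is {\it obstructed} if it contains an extreme sheet, contains $c_0$ or $c_{L+1}$, or is adjacent to $c_1$ or $c_L$. There are at most $2m+6$ obstructed pieces. Both copies of an unobstructed piece are again pieces. None of this depends on the length of the curves $c_u$.

\subsection{Windows with few caps}
In a rectangular window, a {\it cap} is a free disk piece with exactly one side on $A$.

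\begin{lem}\label{few}
There is a doubly exponential number $K\ge\Lambda^4$ such that every rectangular window with $\delta$ caps satisfies $L\le K(\delta+b)$.
\end{lem}
\begin{proof}
Call a free disk piece with exactly two sides on $A$ a {\it band}. Give a piece $Z$ with $s$ sides on $A$ the index $\chi(Z)-s/2$. The indices add up to $2-b$. A disk with one side has index $1/2$, a disk with two sides has index $0$, and any other piece has index at most $-s/6$. At most $2m$ pieces are not free. So the pieces other than bands have $\mathcal O(\delta+b+m)$ sides in total.

Group the bands into maximal families of successive copies. If we keep pushing a band so that its highest side rises, we reach an obstructed band. Hence there are $\mathcal O(m)$ families. Let $\Sigma$ be a neighborhood of the union of $A$ and the product regions spanned by the families. It is an $I$-bundle over a surface $Q$, with horizontal boundary in $\partial X$. The surface $P\cap\Sigma$ is vertical over a 1-manifold $\alpha\subset Q$ with $k=\mathcal O(\delta+b+m)$ components. The fibers of $N(B)$ exhibit $\alpha$ as carried by a trivalent train track $\tau_0$. This track has $\mathcal O(m)$ branches, its endpoints lie on $\partial Q$, and one of its branches has weight $L$.

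Repeatedly split a branch of maximal weight along $\alpha$, until no switch is left. At the end all weights are at most $k$, and going back one step at most doubles the largest weight. Central splittings and splittings through to $\partial Q$ remove switches, so there are $\mathcal O(m)$ of them. Between two of these there is a stretch of left and right splittings. Along such a stretch the branches keep their labels and the complementary regions do not change. Up to homeomorphisms of $Q$ fixing $\partial Q$ pointwise, a labelled track in the stretch is determined by its ribbon graph and the way these regions are attached. So there are exponentially many classes.

Suppose that a class is repeated, as in the periodic splitting sequences of \cite{Ag}. Then a homeomorphism $\varphi$ fixing $\partial Q$ takes the later track to the earlier one, preserving labels. Each splitting lowers one labelled weight and raises none. Hence $\varphi(\alpha)$ is carried by $\tau_0$, with no larger weights than $\alpha$ and with some weight smaller. Lift $\varphi$ to $\Sigma$ and extend it by the identity to $X$. This contradicts Lemma \ref{minimal}(a).

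So the number of splittings is exponential, and $L$ is at most a doubly exponential multiple of $k$.
\end{proof}

\subsection{Blocks}
A {\it block} is a set of consecutive curves of a window which cut off pairwise disjoint free disks from $P$, each disk being a copy of the previous one. We also call the product region spanned by these disks the block. The next lemma finds a block which is much taller than the level at which it begins.

\begin{lem}\label{block}
Let $A$ be a rectangular window, or an annular window over a short curve. There is a set $\mathcal N(A)$ of at most $\Lambda^2$ numbers with the following property. Suppose that $V\ge b$, that $L\ge K^2V$, and that $\mathcal N(A)$ misses the interval $(V,K^5V]$. Then $A$ has a block of more than $K^5V$ curves which begins at a level at most $K^2V$.
\end{lem}
\begin{proof}
First let $A$ be an annulus. The curves essential in $P$ lie in at most $2b$ isotopy classes. By Lemma \ref{iso}, each class contains at most $\Lambda$ of them, and a chain of nested disks bounded by curves of $A$ has length at most $\Lambda$. A disk containing no extreme sheet has a copy at the next level. The copy has the same area, so the two are disjoint. Hence, apart from at most $2b\Lambda+2m\Lambda$ curves, the window consists of at most $2m\Lambda+1$ blocks. Let $\mathcal N(A)$ be the set of their sizes, and take the first block of size greater than $V$.

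Now let $A$ be a rectangle. Call a level $u$ {\it trivial} if $c_u$ cuts off a free disk $D_u$. All these disks lie on the same side of their curves, say the right. Indeed, disks on opposite sides would add up to a solution of the branch equations with $\chi=1$, contrary to (F).

Let $I(J)$ be the set of trivial $u\le J$ such that $D_u$ contains no other curve of level at most $J$. Then $\delta(J)=\#I(J)$ is the number of caps of the window $c_1,\dots,c_J$. Passing from $J-1$ to $J$ either changes nothing, or adds $J$ and removes at most one element. So $\delta$ grows in steps of $0$ or $1$. If $\delta(L)<2$, the hypothesis on $L$ fails by Lemma \ref{few}. Otherwise let $J_0$ be the first level with $\delta=2$, and let $J^*$ be the first level with $\delta=\delta(L)$.

\begin{claim}\label{interval}
If $u<w<v$, with $u,v\in I(J)$ and $w$ trivial, then $w\in I(J)$.
\end{claim}
\noindent{\it Proof of Claim \ref{interval}.}
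The union of $D_u$, $D_v$ and the part of $A$ between them is a properly embedded disk. It separates $X$. One side contains the right side of $A$ between levels $u$ and $v$. The other side contains the whole left side of the window $c_1,\dots,c_J$. The piece on the right of $c_w$ lies in the first side, so it has no side on the left. It is therefore all of $D_w$. \qed

\begin{claim}\label{active}
Every trivial $x\in[J_0,J^*]$ belongs to $I(x)$.
\end{claim}
\noindent{\it Proof of Claim \ref{active}.}
Otherwise $I(x)=I(x-1)$, and this set has at least two elements. Suppose that the set next changes at a level $y>x$. Then $I(y)$ contains $y$ and an element below $x$. By Claim \ref{interval} it contains $x$, which is false. So $\delta(J^*)=\delta(x-1)$, contrary to the choice of $J^*$. \qed

\medskip
From now on, pieces are taken with respect to the window $c_1,\dots,c_{J^*}$. By Claim \ref{active}, for trivial $x\ge J_0$ all other curves of this window in $D_x$ lie above $x$. Put $p_0=J_0$. Let $p_{t+1}$ be the lowest level of another curve in $D_{p_t}$. If there is none, put $p_{t+1}=J^*+1$ and stop. Call $[p_t,p_{t+1})$ the $t$-th {\it generation}, and let $k_t$ be its length.

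Let $Z_t$ be the piece on the right of $c_{p_t}$. It has exactly one side on the right of $A$. Unless the generation is the last one, it has $c_{p_{t+1}}$ as a side on the left.

Suppose that the generation is not the last, and that $Z_t$ and its first $k_t-1$ upward copies are unobstructed. The $j$-th copy has a right side at level $p_t+j$ and a left side at level $p_{t+1}\pm j$. The $k_t$-th copy is $Z_{t+1}$. The minus sign would put $c_{p_t}$ inside $D_{p_{t+1}}$, so the sign is plus. The left sides at levels $p_{t+1},\dots,p_{t+1}+k_t-1$ belong to the earlier copies, and the next one belongs to $Z_{t+1}$. Hence $k_{t+1}=k_t$.

Each of these copies has a single right side, which lies in generation $t$. So an obstructed piece spoils this argument for at most one $t$. Therefore $k_t$ takes at most $2m+8$ values.

Claims \ref{interval} and \ref{active} also give two more facts. First, $\delta(p_t)\le k_{t-1}$ for $t\ge1$, because $I(p_t)$ contains $p_t$ but not $p_{t-1}$. Second, the disks at the trivial levels of one generation are pairwise disjoint, because all these levels lie in $I(x)$ for the highest such level $x$. An extreme sheet lies in at most one of these disks. So the trivial levels of a generation form at most $2m+1$ blocks.

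Let $\mathcal N(A)$ consist of the values of $k_t$, together with the sizes of the blocks in each generation which is longer than all previous ones. Let $t$ be the first index with $k_t>V$. It exists, since otherwise $\delta(L)\le2V+2$ and $L<K^2V$ by Lemma \ref{few}. By hypothesis, $k_t>K^5V$.

Let $J$ be a level in generation $t$ such that all blocks of this generation beginning below $J$ have size at most $V$. Then $\delta(J)\le V+3+(2m+1)V$, so $J\le K^2V$ by Lemma \ref{few}. The last level of the generation is larger than this. So the generation contains a block of size greater than $V$, and the first such block begins at a level at most $K^2V$. Its size is in $\mathcal N(A)$, and hence exceeds $K^5V$.
\end{proof}

\section{The proof that small witnesses exist}
\subsection{The area of the planar surface}
\begin{thm}\label{area}
If $X\not\cong T^2\times I$, then $|P|\le K_0b$ for a doubly exponential number $K_0$.
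\end{thm}
\begin{proof}
\setcounter{claim}{0}
Put $\Theta=K^{10m\Lambda^2+20}$ and $K_0=2m\Theta^{m+2}$, and suppose that $|P|>K_0b$. There are at most $m$ sectors. So there is $W\ge2b$ such that every weight of $P$ is at most $W$ or greater than $\Theta W$, and the second case occurs.

By Lemma \ref{linear}, $P=P_0+T$. The weights of $P_0$ are at most $W_0=\Lambda W$. The weights of $T$ are even. They vanish where $P$ has weight at most $W$, and exceed $\Theta W/2$ elsewhere. Let $B_T\subset B$ be the branched surface which fully carries $T$.

\begin{claim}\label{annuli}
A surface carried by $B_T$ with even weights is a union of annuli.
\end{claim}
\noindent{\it Proof of Claim \ref{annuli}.}
Let $S$ generate an extreme ray of the cone of $B_T$, and put $q=\lfloor\Theta W/2\Lambda\rfloor$. Then $P-qS$ is carried by $B$. It has at most $2m$ components which are not free, so $\chi(P-qS)\le4m$ by (F). Thus $q\chi(S)\ge2-b-4m$, which forces $\chi(S)=0$. By Lemma \ref{minimal}, $S$ is not closed. So every component of a surface carried by $B_T$ has $\chi=0$ and nonempty boundary. Even weights make it two-sided. \qed

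\medskip
Place $P_0$ and $T$ transversely in $N(B)$, so that $P$ is obtained from them by regular exchanges. Co-orient $T$. Each curve of $P_0\cap T$ has a preferred side in $T$, on which $P_0$ lies above $T$. For a closed curve $c\subset T$, let $\rho(c)$ be its algebraic intersection number with these curves. If we follow a nearby sheet of $P$ once around $c$, we return shifted by $\rho(c)$ sheets. For a short curve, the shift is $\mathcal O(mW_0)$ all along the way.

Let $N_T$ be the union of the fiber segments between the first and last sheets of $T$. Its horizontal boundary $\partial_hN_T$ lies in $T$.

\begin{claim}\label{holonomy}
$\rho$ vanishes on $\partial_hN_T$.
\end{claim}
\noindent{\it Proof of Claim \ref{holonomy}.}
Otherwise $\rho(c)\ne0$ for a short simple closed curve $c\subset\partial_hN_T$. The surface $T$ contains at least $\Theta W/6$ successive copies of $c$. They all have the same value of $|\rho|$, so they are cores of annuli of $T$. By Lemma \ref{iso}, each annulus contains at most $\Lambda$ of them.

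The annuli of $T$ form at most $2m$ families of successive copies, since each family contains an extreme sheet of $T$. Put $\omega=K^2W_0$. It follows that some annulus $\sigma$ of $T$ contains a copy $c'$ of $c$ and has $2\omega$ distinct copies on each side. Since $\rho(c')\neq0$, some component of $P_0\cap\sigma$ is a spanning arc. Let $\alpha\subset\sigma$ be a parallel arc disjoint from $P_0$. Over $\alpha$, inside the product region spanned by the copies of $\sigma$, there is a rectangular window for $P$ with $2\omega$ curves.

Some subarc of $c'$ runs from one side of $\alpha$ to the other and has interior disjoint from $\alpha$. Lift this subarc to the sheets of $P$. For all but $\mathcal O(mW_0)$ levels $u$, the lifts join the two sides of $c_u$ to $c_{u+\rho(c')}$ and $c_{u-\rho(c')}$, without meeting the window in between. No cap is adjacent to such a curve. So the window has $\mathcal O(mW_0)$ caps, and this contradicts Lemma \ref{few}. \qed

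\medskip
By Claim \ref{holonomy}, each component $H$ of $\partial_hN_T$ has successive copies $H_1,\dots,H_L$ in $P$, with $L\ge\Theta W/10$. We may assume that they lie in the outer thirds of the fibers, and that at most $KW_0$ sheets separate $H_1$ from the end of a fiber. The frontier of $H$ consists of short arcs and circles, which we call {\it cusp curves}. The copies of each cusp curve form a window.

The sets $\mathcal N(A)$ of these windows contain at most $m\Lambda^2$ numbers in total. So for one of the values $V=K^{5i}W_0$ with $1\le i\le m\Lambda^2+1$, Lemma \ref{block} applies to all the windows at once. In each window we obtain a block of exactly $K^5V$ curves which begins at a level at most $K^2V$.

\begin{claim}\label{tprime}
There is a union of annuli $T'$, fully carried by $B_T$ with even weights, such that each cusp curve cuts off a disk from $T'$. Here $\partial_hN_T$ is identified with the outermost sheets of $T'$. The disk lies on the same side as the disks of the corresponding block.
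\end{claim}
\noindent{\it Proof of Claim \ref{tprime}.}
Slit $N(B)$ along two horizontal disks for each block, one just below it and one just above it. Choose the slits disjoint from $P$ and from each other. We obtain a branched surface $B'$ carrying $P$. The slits may have large area, but the new branch curves lie over the cusp curves, which are short. So the branch locus of $B'$ has polynomially many edges, and $B'$ has polynomially many sectors.

Apply Lemma \ref{linear} to $P$ in $B'$, treating all weights up to $K^3V$ as constants. Let $T'=\sum r_j\mathbf s_j$. It is carried by $B_T$. It vanishes where $P$ has weight at most $K^3V$, and it is positive where $P$ has weight greater than $\Lambda K^3V$.

All blocks are embedded and have the same height. So a vertical segment of one block meets each block in at most two intervals, and is cut by at most $4m$ slits. One of the resulting segments meets more than $\Lambda K^3V$ sheets of $P$, and hence meets $T'$. A fiber over $B_T$ which misses all blocks is not cut, and it also meets $T'$. Thus $T'$ is fully carried by $B_T$.

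Over a cusp curve, fewer than $K^3V$ sheets of $P$ lie between the end of the fiber and the block. So $T'$ has no sheet there, and its outermost sheet enters the block. The block is a product $D\times I$ whose top and bottom are not crossed by $T'$. So $T'$ meets it in copies of $D$. \qed

\medskip
Consider one side of an annulus of $T'$. The cusp curves divide it into components of $\partial_hN_T$ and horizontal boundary components of the $I$-bundle which lies between adjacent sheets of $T'$. By Claim \ref{tprime}, exactly one of these regions is the complement of disjoint disks cut off by cusp curves.

Suppose that this region is a component $H$ of $\partial_hN_T$. Choose levels $j\ne j'$ which lie in the blocks of all cusp curves of $H$. The union of $H_j$ and its disks at level $j$ is open and closed in $P$, so it is all of $P$. Then $H_{j'}$ lies in one of these disks. This contradicts the disjointness of the disks in a block.

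So the region is a horizontal boundary component of a component $E$ of the $I$-bundle. Consider a vertical frontier component of $E$. Both of its cusp curves cut off disks on the side away from $E$, because disks on opposite sides would contradict (F). Together with these disks it forms a sphere or a properly embedded disk. By Lemma \ref{barrier}(a), this cuts off a ball from the complement of $T'$ on the side away from $E$. Adding these balls to $E$ gives an $I$-bundle over an annulus or a M\"obius band.

This holds on both sides of every annulus of $T'$. Hence $X$ is an $I$-bundle over a torus or a Klein bottle. A Klein bottle does not embed in $\mathbb S^3$, so $X\cong T^2\times I$. This is a contradiction.
\end{proof}

\subsection{The proof of Theorem \ref{witness}}
If $X\cong T^2\times I$, then it contains an essential normal annulus of exponential area (\cite{JT,HLP}). Either boundary curve is a meridian for some embedding, so we have a witness. Assume from now on that Theorem \ref{area} applies.

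The curves of $\partial P$ fall into at most $2m$ classes of successive copies. We choose classes $\gamma_1,\gamma_2,\dots$ of meridians one at a time. Suppose that $\gamma_1,\dots,\gamma_k$ have been chosen, with $k\ge0$, and that their lengths are at most $\ell_k\ge1$. Let $b_k$ be the number of curves of $\partial P$ outside these classes.

Cut the fibered neighborhood of the train track $\partial B$ along the chosen classes. This creates no new cusps. So the remaining curves of $\partial P$ are carried by a track $\tau$ with polynomially many branches, which is disjoint from the $\gamma_i$. Each branch of $\tau$ runs over $\partial B$ with length at most $\Lambda\ell_k$.

Consider the linear system whose variables are weights on $B$, numbers $x_1,\dots,x_k$, and weights $\mathbf y$ on $\tau$. Its equations are the branch equations of $B$ and $\tau$, and the requirement that the boundary weights equal $\sum x_i\gamma_i$ plus the image of $\mathbf y$. A nonnegative integer solution is a surface whose boundary consists of $x_i$ copies of each $\gamma_i$, together with curves carried by $\tau$. Put
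\[x=\sum_i x_i,\qquad \hat\chi=\chi+x.\]
Then $\hat\chi$ is the Euler characteristic after the $x$ chosen curves are capped, and $\hat\chi(P)=2-b_k$.

The number of variables is polynomial in $n$, independently of $\ell_k$. Apply Lemma \ref{linear}, treating the weights which are not free as constants. We obtain $P=P_0+\sum r_jS_j$, where the $S_j$ are connected free surfaces. The areas and the values of $x$ of $P_0$ and of all $S_j$ are at most
\[\Lambda_k=(\Lambda\ell_k)^{p(n)}\]
for a polynomial $p$. Consider a summand with $r_j>0$.
\begin{itemize}
\item If $x(S_j)=0$, then $\hat\chi(S_j)\le0$ by (F).
\item Suppose that $x(S_j)>0$ and the capped surface is closed with $\hat\chi(S_j)=0$. Then $P-S_j$ contradicts Lemma \ref{minimal}(b).
\item Suppose that $x(S_j)>0$ and $\hat\chi(S_j)\ge0$ in any other case. The capped surface embeds in $\mathbb S^3$, so it is a sphere, a disk, an annulus or a M\"obius band. Then $S_j$, or $2S_j$ in the last case, gives a witness of area at most $2\Lambda_k$, and we stop.
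\end{itemize}
If we do not stop, every summand has $\hat\chi\le0$, and those with $x>0$ have $\hat\chi\le-1$. The sum of the coefficients $r_j$ of the latter is at most $\hat\chi(P_0)+b_k$. It follows that $b\le\Lambda_k^3(b_k+1)$. By Theorem \ref{area},
\[|P|\le K_0\Lambda_k^3(b_k+1).\]

If $b_k\le1$, then $P$ together with the curves in the chosen classes is a witness of area at most $2K_0\Lambda_k^3$, and we stop. Otherwise at least $b_k-1$ of the remaining curves are meridians. So some remaining class of meridians contains at least $(b_k-1)/2m$ curves. The total length of $\partial P$ is at most a polynomial multiple of $|P|$. Hence this class has length at most $K_0\Lambda_k^4$. Take it as $\gamma_{k+1}$, and put $\ell_{k+1}=K_0\Lambda_k^4$.

The process stops after at most $2m$ steps. Each step raises $K_0\ell_k$ to at most a polynomial power. So all the numbers $\Lambda_k$ are doubly exponential, and so is the area of the witness. \qed

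\section{Algorithm for 3-sphere embeddability}
\subsection{Algorithm and its correctness}
Let $w(n)$ be the bound of Theorem \ref{witness}.

\begin{alg}\label{algo}
Let $X$ be a compact connected 3-manifold triangulated with $n$ tetrahedra.
\begin{enumerate}
\item Output ``no'' if $X$ fails (H).
\item Compute $X_1,\dots,X_r$ by Lemma \ref{reduce}.
\item Accept each $X_i$ which has a boundary sphere, since it is a ball. Accept a closed $X_i$ if and only if it is $\mathbb S^3$.
\item For each other $X_i$, list all candidates $(S,J)$ with $|S|\le w(n)$. Triangulate each $X_i[J]$ by Operation \ref{attach}, and run the algorithm on it. Accept $X_i$ if one of these runs outputs ``yes''.
\item Output ``yes'' if every $X_i$ is accepted, and ``no'' otherwise.
\end{enumerate}
\end{alg}

\begin{thm}\label{correct}
Algorithm \ref{algo} outputs ``yes'' if and only if $X$ is embeddable.
\end{thm}
\begin{proof}
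We use induction on $\mu(X)$. By Lemma \ref{reduce}, it suffices to consider a manifold $X_i$ in Step 4. If some $X_i[J]$ is embeddable, then so is its submanifold $X_i$. If $X_i$ is embeddable, then the list contains a witness by Theorem \ref{witness}, and the corresponding $X_i[J]$ is embeddable. Since $\mu(X_i[J])<\mu(X)$, the recursive answers are correct.
\end{proof}

\subsection{The running time of Algorithm \ref{algo}}
\begin{proof}[Proof of Theorem \ref{main}]
The depth of the recursion is at most $\mu(X)=\mathcal O(n)$. By Lemmas \ref{reduce} and \ref{cheap}, every triangulation passed to a recursive call has at most $N=C^{\mu(X)}n=2^{\mathcal O(n)}$ tetrahedra.

Steps 1 to 3 take time exponential in $N$, using \cite{I,S} in Step 3. A candidate is specified by its normal coordinates, the position of its exceptional piece, and the at most two boundary curves outside $J$. So there are at most $w(N)^{\mathcal O(N)}$ possibilities. Each can be built, tested and processed in time polynomial in $w(N)$. The total time is therefore
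\[w(N)^{\mathcal O(nN)}=2^{2^{N^{\mathcal O(1)}}}=2^{2^{2^{\mathcal O(n)}}}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{complex}]
The reduction in \cite{MSTW} tests the 3-dimensional thickenings of the complex for embeddability in $\mathbb S^3$. The thickenings to be tested are specified by planar embeddings of the vertex links. So there are at most exponentially many, and each has a triangulation of polynomial size. Apply Theorem \ref{main} to each of them.
\end{proof}

\section{Discussion}
We have shown that embeddability of 3-manifolds in $\mathbb S^3$, and of 2-complexes in $\mathbb R^3$, is elementary. When $\mu(X)$ is bounded, $N=\mathcal O(n)$, and Algorithm \ref{algo} runs in doubly exponential time.

We have not shown that these problems are in NP, and two tasks remain. The first concerns Lemma \ref{cheap}, which multiplies the number of tetrahedra by a constant in each round. The destabilization in \cite{INT} has only an additive cost. An additive version of Lemma \ref{cheap} would remove one exponential from Theorem \ref{main}.

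The second is to find witnesses of exponential area. Our bound is doubly exponential for two separate reasons. One is the pigeonhole argument in Lemma \ref{few}, and the other is the growth of the lengths $\ell_k$ in Section 6.2. A proof of membership in NP along these lines would have to improve both.

\end{document}
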